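\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Short Proof of Convexity in the Symmetric Gaussian Isoperimetric Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $\Omega\times\R$ has least Gaussian surface area among origin-symmetric sets of its Gaussian volume. Heilman proved that $\Omega$ or $\Omega^{c}$ is convex, and that $\partial\Omega$ is a round cylinder unless its mean curvature $H$ and the multiplier $\lambda=H-\langle x,N\rangle$ have opposite signs. We give a short proof of a slightly stronger statement: $\lambda$ never vanishes, and its sign determines which of $\Omega$ and $\Omega^{c}$ is convex. The proof uses no $L^{4}$ curvature estimate, no classification of mean convex self-shrinkers, and no separate treatment of minimal cones.
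\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A problem going back to Barthe \cite{Bar} asks for the sets of least Gaussian surface area among those of given Gaussian volume that are symmetric, meaning $\Omega=-\Omega$. Without symmetry the answer is a half space \cite{Bor,ST}. With symmetry the expected answer is a solid round cylinder or its complement \cite{He17}. La Manna \cite{LM} found the radii for which a centered ball is a local minimizer, and Barchiesi and Julin \cite{BJ} solved the problem for volumes near $0$ and $1$. Recently Milman \cite{Mil} solved it in the plane, building on work of Barchiesi, Cagnetti and Julin \cite{BCJ}.

In every dimension, Heilman \cite{He22} showed that if $\Omega\times\R$ is a minimizer, then $\Omega$ or $\Omega^{c}$ is convex. We know of no other proof of his theorem, and the purpose of this paper is to give a simpler one.

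\subsection{Shortening the Stability Argument}

The boundary of a minimizer satisfies $H=\ip{x}{N}+\lambda$ for a constant $\lambda$. Following Colding and Minicozzi \cite{CM}, the proof in \cite{He22} studies the second variation operator $L$. We keep two of its ideas. First, multiplying a test function by $t^{2}-1$, where $t$ is the extra coordinate, bounds the spectrum of $L$ by $2$. Second, curvature of the wrong sign should violate this bound. (For closed hypersurfaces with $\lambda\leq0$, Lee \cite{Lee} had passed from mean convexity to convexity by a maximum principle.)

In \cite{He22} the second idea is carried out with a smoothed extreme eigenvalue of the second fundamental form $A$, and the integrations by parts require $A\in L^{4}$ and $\nabla A\in L^{2}$. We instead pair the equation for $A$ with the negative part of $A$, in the spirit of Hamilton's tensor maximum principle \cite{Ham}. The result is a single inequality, Lemma \ref{neglem}, which we apply twice when $\lambda<0$. Applied to $H$, which is locally bounded even near singular points, it gives $H\geq0$. Then $\ip{x}{N}\geq|\lambda|$, so the boundary is locally a Lipschitz graph and has no singular points after all. Applied to $A$, it now needs only $A\in L^{2}$, and it gives convexity.

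\subsection{The case $\lambda=0$}

Here \cite{He22} relies on Huisken's classification, on its extension to singular self-shrinkers \cite{Zhu}, and on a spectral estimate for minimal cones. We replace all three by a computation with test functions $fN$, where $f$ is odd, which forces $\nm{A}^{2}\equiv1$. These test functions, and the way we give them mean zero, are adapted from the work of do Carmo, Ritor\'e and Ros \cite{dCRR} on minimal hypersurfaces of projective space; see also Viana \cite{Via}. The only remaining candidates are shrinking cylinders, and an inequality of Stone \cite{Sto} shows that they are not minimizers.

\subsection{Remaining Cases of Barthe's Problem}

Like \cite{He22}, we do not show that the convex set is round when $\lambda<0$. The first variation alone cannot show this, by the examples of Chang \cite{Cha}. In the plane, those examples are unstable by \cite{Mil}.

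\section{Statement of Results}

Write $\gamma_{m}(x):=(2\pi)^{-m/2}e^{-\nm{x}^{2}/2}$, and let $S^{k}$ be the unit sphere of $\R^{k+1}$. The Gaussian volume of $E\subseteq\R^{m+1}$ is $\int_{E}\gamma_{m+1}(x)\,dx$, and its Gaussian surface area is
$$P(E):=\int_{\partial^{*}E}\gamma_{m}\,d\cH^{m},$$
where $\partial^{*}E$ is the reduced boundary. We put $P(E)=\infty$ if $E$ does not have locally finite perimeter, and we identify sets that differ by a null set. Note that $P(E\times\R)=P(E)$.

\begin{prob}[\textbf{Symmetric Gaussian Problem}]\label{prob}
Given $0<c<1$, minimize $P(E)$ over measurable sets $E=-E$ of Gaussian volume $c$ in a given Euclidean space.
\end{prob}

Surface area is introduced in \cite{He22} as a Minkowski content. That content is at least $P(E)$, and smooth approximation shows that the two infima agree. So a minimizer in that sense is also one in ours.

Below, $N$ is the exterior unit normal of $\Omega$, $H=\operatorname{div}N$ is the mean curvature, and $\lambda=H-\ip{x}{N}$, which is constant by Lemma \ref{varlem}. Replacing $\Omega$ by $\Omega^{c}$ preserves minimality and changes the signs of $N$, $H$ and $\lambda$.

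\begin{theorem}[\textbf{Main Theorem}]\label{main}
Let $\Omega\subseteq\R^{n+1}$, and suppose $\Omega\times\R$ minimizes Problem \ref{prob}. Then $\partial\Omega$ is smooth, and one of the following holds.
\begin{itemize}
\item[(i)] $\lambda<0$, $H\geq0$, and $\Omega$ is convex.
\item[(ii)] $\lambda>0$, $H\leq0$, and $\Omega^{c}$ is convex.
\end{itemize}
If in addition $\partial\Omega=rS^{k}\times\R^{n-k}$ with $k\geq1$, then $\sqrt{k}<r\leq\sqrt{k+2}$.
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{He22}, which makes two assertions under the same hypothesis. The first is that $\Omega$ or $\Omega^{c}$ is convex. The second is that, apart from the cases $H\geq0$, $\lambda<0$ and $H\leq0$, $\lambda>0$, the boundary is a rotation of some $rS^{k}\times\R^{n-k}$, with $\sqrt{n}\leq r\leq\sqrt{n+2}$ if $k\geq1$. Theorem \ref{main} gives the first assertion. It gives the second by showing that no minimizer lies outside those two cases. Its last sentence bounds the radius of every minimizing cylinder with $k\geq1$, and for $k=n$ it recovers Heilman's interval.
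\end{remark}

The theorem follows from Theorems \ref{shrinker}, \ref{meanconvex} and \ref{convex}. If $n=0$ it is immediate, since $H=0$ forces $\partial\Omega=\{\lambda,-\lambda\}$, with $\lambda<0$ for an interval. From now on $n\geq1$ and $\Omega\times\R$ is a minimizer.

\section{Preliminaries}

Put $\Sigma:=\partial^{*}\Omega$. Integrals with no indicated domain are over $\Sigma$, against the finite measure $\mu:=\gamma_{n}\cH^{n}$. Let $A:=dN$ be the shape operator, so that $H=\operatorname{Tr}A$. (This sign of $A$ is opposite to the one in \cite{He22}.) When convenient we regard $A$ as a symmetric matrix on $\R^{n+1}$ with $AN=0$. For matrices, $\ip{X}{Y}=\operatorname{Tr}(XY^{T})$ and $\nm{X}^{2}=\ip{X}{X}$. Since $\Omega=-\Omega$, the normal $N$ is odd, while $A$ and $H$ are even. Define
$$\cL f:=\Delta f-\ip{x}{\nabla f},\qquad Lf:=\cL f+(\nm{A}^{2}+1)f,$$
$$Q(f):=\int\big(\nm{\nabla f}^{2}-(\nm{A}^{2}+1)f^{2}\big).$$
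If $f$ is Lipschitz with compact support in $\Sigma$ and $g$ is smooth, then $\int f\cL g=-\int\ip{\nabla f}{\nabla g}$.

\subsection{Variations and Regularity}

We use the standard regularity theorem for isoperimetric sets (\cite[Section 3.10]{Mor}; see also \cite[Part III]{Mag}). Suppose $E$ minimizes $P$ under compactly supported modifications in an open set of $\R^{m+1}$ that preserve Gaussian volume. In that open set, $E$ has an open representative for which $\partial^{*}E$ is a smooth hypersurface, open and dense in $\partial E$. The rest of $\partial E$ has Hausdorff dimension at most $m-7$, and is empty if $m<7$. Moreover $\cH^{m}(\partial^{*}E\cap B(z,r))\leq Cr^{m}$ for small $r$, locally uniformly in $z$.

This applies to $E=\Omega\times\R$ in the half space $\{t>0\}$, since a modification there can be accompanied by its antipodal image. Thus we may take $\Omega$ open, $\Sigma$ is smooth, and the singular set $Z:=\partial\Omega\setminus\Sigma$ is closed and symmetric. It is empty if $n<7$, and has dimension at most $n-7$ otherwise. Also $\cH^{n}(\Sigma\cap B(z,r))\leq Cr^{n}$, locally uniformly.

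\begin{lemma}[\textbf{First and Second Variation}]\label{varlem}
There is a constant $\lambda$ with $H=\ip{x}{N}+\lambda$ on $\Sigma$. Every even $g\in C_{0}^{\infty}(\Sigma\times\R)$ of Gaussian mean zero satisfies
\begin{equation}\label{second}
\int_{\R}\int_{\Sigma}\big(\nm{\nabla g}^{2}-(\nm{A}^{2}+1)g^{2}\big)\,d\mu\,\gamma_{1}(t)\,dt\geq0.
\end{equation}
\end{lemma}
\begin{proof}
The field $gN$ extends to an odd, compactly supported vector field, whose flow preserves symmetry. A second field of the same kind corrects the volume. So the usual variation formulas \cite[Section 3]{RCBM} apply to such $g$. The first says that the even function $H-\ip{x}{N}$ is orthogonal to every such $g$, so it is constant. The second is \eqref{second}.
\end{proof}

The next construction is also standard; compare \cite{MR}.

\begin{lemma}[\textbf{Cutoff Functions}]\label{cutlem}
There are even, compactly supported Lipschitz functions $\eta_{R}\colon\Sigma\to[0,1]$, $R\geq1$, such that as $R\to\infty$,
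$$\eta_{R}\to1\text{ pointwise},\qquad \int(1+\nm{x}^{2})\nm{\nabla\eta_{R}}^{2}\to0.$$
If $Z=\emptyset$, then also $\nm{\nabla\eta_{R}}\leq1/R$.
\end{lemma}
\begin{proof}
Let $\zeta_{0}$ equal $1$ on $B(0,R)$ and $0$ outside $B(0,2R)$, with Lipschitz constant $1/R$. Cover $Z\cap\overline{B(0,2R)}$ by finitely many open balls $B(z_{i},r_{i})$ centered in it, with $r_{i}<1/R$ and $\sum_{i} r_{i}^{n-2}<\varepsilon$. Let $\zeta_{i}$ equal $0$ on $B(z_{i},r_{i})$ and $1$ outside $B(z_{i},2r_{i})$, with Lipschitz constant $1/r_{i}$. Put $\eta_{R}(x):=\min_{i\geq0}\min(\zeta_{i}(x),\zeta_{i}(-x))$. By the area bound, the integral in the statement is at most $5\mu(\Sigma\setminus B(0,R))+C_{R}\varepsilon$. Take $\varepsilon=1/(RC_{R})$.
\end{proof}

\subsection{Curvature Identities}

For $v\in\R^{n+1}$ write $x_{v}:=\ip{x}{v}$ and $N_{v}:=\ip{N}{v}$, and let $v^{T}$ be the tangential part of $v$. Then $\nabla x_{v}=v^{T}$ and $\nabla N_{v}=Av$. The following identities are well known \cite{CM,McR,Gua}.

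\begin{lemma}\label{idlem}
On $\Sigma$, with $L$ acting on the tensor $A$ by covariant derivatives,
\begin{gather}
\nabla H=Ax,\qquad \nabla^{2}H=\nabla_{x^{T}}A+A-\ip{x}{N}A^{2},\label{hess}\\
\cL x_{v}=-x_{v}-\lambda N_{v},\qquad \cL N_{v}=-\nm{A}^{2}N_{v},\label{coord}\\
(L-2)A=\lambda A^{2},\qquad (L-2)H=\lambda\nm{A}^{2}.\label{simons}
\end{gather}
\end{lemma}
\begin{proof}
For \eqref{hess}, differentiate $H=\ip{x}{N}+\lambda$ twice, using the Codazzi equation and $\nabla_{X}x^{T}=X-\ip{x}{N}AX$. For \eqref{coord}, use $\Delta x=-HN$ and $\Delta N=\nabla H-\nm{A}^{2}N$. For \eqref{simons}, substitute \eqref{hess} in Simons' identity $\Delta A=\nabla^{2}H+HA^{2}-\nm{A}^{2}A$ \cite{Sim}, and then take the trace.
\end{proof}

\section{Two Bounds on the Spectrum of $L$}

Call a locally Lipschitz function $f$ on $\Sigma$ \textbf{tame} if, for some constant $C$,
$$|f|\leq C(1+\nm{x}),\qquad\nm{\nabla f}\leq C(1+\nm{x})(1+\nm{A}).$$
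Examples are $1$, $x_{v}$, $N_{v}$, and the product of $N_{v}$ with any tame function.

\begin{lemma}[\textbf{Stability}]\label{stablem}
We have $\int(1+\nm{x}^{2})(1+\nm{A}^{2})<\infty$. Every even tame $f$ satisfies
\begin{align}
Q(f)+2\int f^{2}&\geq0,\label{staba}\\
Q(f)&\geq0\qquad\text{if }\int f=0.\label{stabb}
\end{align}
Every tame $f$ satisfies
\begin{equation}\label{ibp}
\int\ip{\nabla f}{\nabla x_{v}}=\int f(x_{v}+\lambda N_{v}).
\end{equation}
\end{lemma}
\begin{proof}
First let $f$ have compact support. Then \eqref{ibp} follows from \eqref{coord}. For even $f$, put $g=f(x)h(t)$ in \eqref{second}, with $h$ even. By approximation we may take $h=t^{2}-1$, and also $h=1$ if $\int f=0$. The first choice has Gaussian integrals $\int_{\R} h\gamma_{1}=0$, $\int_{\R} h^{2}\gamma_{1}=2$ and $\int_{\R}(h')^{2}\gamma_{1}=4$, so it gives \eqref{staba}. The second gives \eqref{stabb}.

Next, \eqref{coord} gives $\frac12\cL\nm{x}^{2}=n-\nm{x}^{2}-\lambda\ip{x}{N}\leq n+\frac12\lambda^{2}-\frac12\nm{x}^{2}$. Multiply by $\eta_{R}^{2}$ and integrate by parts:
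$$\frac12\int\eta_{R}^{2}\nm{x}^{2}\leq\Big(n+\frac{\lambda^{2}}{2}\Big)\mu(\Sigma)+2\int\nm{x}\nm{\nabla\eta_{R}}.$$
The right side stays bounded as $R\to\infty$, so $\int\nm{x}^{2}<\infty$ by Fatou's lemma. In the same way, \eqref{staba} for $f=\eta_{R}(1+\nm{x}^{2})^{1/2}$ gives $\int(1+\nm{x}^{2})\nm{A}^{2}<\infty$.

For tame $f$, dominated convergence and Lemma \ref{cutlem} now show that $\eta_{R}f\to f$ in the norm $(\int\nm{\nabla f}^{2}+(1+\nm{A}^{2})f^{2})^{1/2}$. So \eqref{staba} and \eqref{ibp} pass to the limit. For \eqref{stabb}, use $\eta_{R}(f-b_{R})$, where $b_{R}:=\int\eta_{R}f/\int\eta_{R}\to0$.
\end{proof}

\section{Self-Shrinkers are Not Minimizers}

\begin{theorem}\label{shrinker}
The constant $\lambda$ is not zero.
\end{theorem}
\begin{proof}
Suppose $\lambda=0$. We will use the following observation twice.
\begin{itemize}
\item[$(*)$] If a component $\Sigma_{0}$ of $\Sigma$ lies in a connected, properly embedded smooth hypersurface $M$, then $\Sigma_{0}=M\setminus Z$.
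\end{itemize}
Indeed, $\Sigma_{0}$ is open and closed in $M\setminus Z$, which is connected because $Z$ is closed and $\cH^{n-1}(Z)=0$.

Let $N_{1},\ldots,N_{n+1}$ be the coordinates of $N$. Since $\nm{N}=1$ and $\sum_{j}\nm{\nabla N_{j}}^{2}=\nm{A}^{2}$, every tame $f$ satisfies
\begin{equation}\label{trace}
\sum_{j}Q(fN_{j})=q(f),\qquad\text{where}\quad q(f):=\int\big(\nm{\nabla f}^{2}-f^{2}\big).
\end{equation}
By \eqref{ibp}, $q(f-x_{v})=q(f)$ for all $v$, and in particular $q(x_{v})=0$. Define a matrix $K$ by $Kv:=\int x_{v}N$. Taking $f=N_{j}$ in \eqref{ibp} shows that $K=\int A$, so $K$ is symmetric.

\medskip
\textbf{Step 1.} \emph{If $Kv=0$, then $N_{v}\equiv0$.}

The functions $x_{v}N_{j}$ are even and have mean zero. By \eqref{stabb} and \eqref{trace}, each has $Q(x_{v}N_{j})=0$, so it minimizes $Q$ among even tame functions of mean zero. Hence the even function $L(x_{v}N_{j})$ is orthogonal to all even $\phi\in C_{0}^{\infty}(\Sigma)$ of mean zero, and so it is constant. By \eqref{coord} and the product rule, $L(x_{v}N_{j})=2(Av)_{j}$. Thus $Av$ is a constant vector, and its integral is $Kv=0$. It follows that $\nabla N_{v}=Av=0$, and then $\nm{A}^{2}N_{v}=0$ by \eqref{coord}.

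If $N_{v}\neq0$ on some component $\Sigma_{0}$, then $A=0$ there. So $\Sigma_{0}$ lies in a hyperplane $M$, and $0\in M$ because $\ip{x}{N}=H=0$. By $(*)$, $\Sigma_{0}=-\Sigma_{0}$. This is impossible, since $N$ is odd and is constant on $\Sigma_{0}$.

\medskip
\textbf{Step 2.} \emph{We have $\nm{A}^{2}\equiv1$.}

Let $f$ be odd and tame. By Step 1, the vector $\int fN$ is orthogonal to $\ker K$, so it equals $Kv$ for some $v$. The functions $(f-x_{v})N_{j}$ are then even with mean zero, so \eqref{stabb} and \eqref{trace} give $q(f)=q(f-x_{v})\geq0$. Taking $f=N_{i}$ and summing over $i$, we get
$$\int(\nm{A}^{2}-1)\geq0.$$
But \eqref{staba} for $f=1$ is the reverse inequality. So $f=1$ gives equality in \eqref{staba}. Varying it shows that $\int(\nm{A}^{2}-1)\phi=0$ for all even $\phi\in C_{0}^{\infty}(\Sigma)$, which proves the claim.

\medskip
\textbf{Step 3.} \emph{Each component $\Sigma_{0}$ lies in a rotation of $\sqrt{k}S^{k}\times\R^{n-k}$, for some $1\leq k\leq n$.}

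Now \eqref{simons} reads $\cL A=0$, so $0=\frac12\cL\nm{A}^{2}=\nm{\nabla A}^{2}$. What follows is a case of Lawson's rigidity theorem \cite{Law}. The function $H=\ip{x}{N}$ is constant on $\Sigma_{0}$, so \eqref{hess} gives $Ax=0$ and $A=HA^{2}$. As $\nm{A}=1$, the matrix $HA$ is an orthogonal projection of rank $k=H^{2}$, with $1\leq k\leq n$. Therefore $\Pi:=HA+N\otimes N$ is an orthogonal projection of $\R^{n+1}$ of rank $k+1$. Since $\nabla A=0$, its derivative along a tangent vector $X$ is
$$(AX-HA^{2}X)\otimes N+N\otimes(AX-HA^{2}X)=0.$$
So $\Pi$ is constant on $\Sigma_{0}$. Finally $\Pi x=HN$, so $\nm{\Pi x}=\sqrt{k}$ on $\Sigma_{0}$.

\medskip
\textbf{Step 4.} \emph{A cylinder with one more curved direction does better.}

The Gaussian surface area of $rS^{k}$ is proportional to $r^{k}e^{-r^{2}/2}$. It is largest at $r=\sqrt{k}$, where it equals
$$c_{k}:=2\sqrt{\pi}\,\frac{(s/e)^{s}}{\Gamma(s+\frac12)},\qquad s:=\frac k2.$$
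We recall why $c_{k+1}<c_{k}$ \cite[Lemma A.4]{Sto}. The function $\psi=\Gamma'/\Gamma$ is strictly concave, so $\log s=\int_{s}^{s+1}\psi(y)\,dy<\psi(s+\frac12)$. This says that $\log c_{k}$ has negative derivative in $s$.

By Step 3 and $(*)$, $P(\Omega\times\R)\geq c_{k}$. Choose a centered ball $B\subseteq\R^{k+2}$ with the same Gaussian volume as $\Omega$. Then $B\times\R^{n-k}$ is a symmetric competitor in $\R^{n+2}$, and $P(B\times\R^{n-k})\leq c_{k+1}<c_{k}$. This contradicts minimality.
\end{proof}

\section{Minimizers are Mean Convex and Smooth}

Write a symmetric matrix as $X=X^{+}+X^{-}$, where $X^{+}$ keeps the positive eigenvalues and $X^{-}$ keeps the negative ones. For a number, $X^{-}=\min(X,0)$.

\begin{lemma}[\textbf{Testing with the Negative Part}]\label{neglem}
Let $T=H$ or $T=A$. For every even, compactly supported Lipschitz function $\eta$ on $\Sigma$,
$$\int\eta^{2}\ip{T^{-}}{(L-2)T}\leq\int\nm{T^{-}}^{2}\nm{\nabla\eta}^{2}.$$
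\end{lemma}
\begin{proof}
For symmetric matrices $X,Y$ we have $\ip{X^{-}}{Y^{+}}\leq0$, with equality if $X=Y$. Hence $\ip{X^{-}-Y^{-}}{X^{+}-Y^{+}}\geq0$, that is,
\begin{equation}\label{firm}
\ip{X^{-}-Y^{-}}{X-Y}\geq\nm{X^{-}-Y^{-}}^{2}.
\end{equation}
In particular $T^{-}$ and the even function $w:=\nm{T^{-}}$ are locally Lipschitz.

Let $p$ be a point where both are differentiable. Express $T$ in an orthonormal frame whose covariant derivative vanishes at $p$. Difference quotients in \eqref{firm} give, at $p$,
$$\ip{\nabla T^{-}}{\nabla T}\geq\nm{\nabla T^{-}}^{2}\geq\nm{\nabla w}^{2}.$$
The function $y\mapsto\ip{T^{-}(p)}{T^{+}(y)}$ has a maximum at $y=p$, so
$$\ip{T^{-}}{\nabla T}=\ip{T^{-}}{\nabla T^{-}}=w\nabla w.$$
Also $\ip{T^{-}}{T}=w^{2}$. Integrating by parts,
\begin{align*}
\int\eta^{2}\ip{T^{-}}{(L-2)T}
&\leq\int\Big((\nm{A}^{2}-1)\eta^{2}w^{2}-\eta^{2}\nm{\nabla w}^{2}-2\eta w\ip{\nabla\eta}{\nabla w}\Big)\\
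&=\int w^{2}\nm{\nabla\eta}^{2}-\Big(Q(\eta w)+2\int\eta^{2}w^{2}\Big).
\end{align*}
The last bracket is nonnegative by \eqref{staba}.
\end{proof}

\begin{theorem}\label{meanconvex}
If $\lambda<0$, then $H\geq0$, $Z=\emptyset$, and $\Omega$ is connected.
\end{theorem}
\begin{proof}
Apply Lemma \ref{neglem} with $T=H$. By \eqref{simons} and $|H|\leq\nm{x}+|\lambda|$,
$$|\lambda|\int\eta_{R}^{2}\,|H^{-}|\,\nm{A}^{2}\leq\int(\nm{x}+|\lambda|)^{2}\nm{\nabla\eta_{R}}^{2}\to0.$$
By Fatou's lemma, $A=0$ wherever $H<0$. Since $H=\operatorname{Tr}A$, there are no such points. Thus $H\geq0$, or equivalently
\begin{equation}\label{star}
\ip{x}{N}\geq|\lambda|\qquad\text{on }\Sigma.
\end{equation}

Let $p\in\partial\Omega=\overline{\Sigma}$. By \eqref{star}, $\nm{p}\geq|\lambda|$, and $\ip{v}{N(x)}\geq0$ whenever $v$ and $x\in\Sigma$ both lie in $B(p,|\lambda|/2)$. So in this ball the distributional derivative $\partial_{v}1_{\Omega}$ is nonpositive for all $v$ in an open cone around $p$. Hence near $p$ the set $\Omega$ is the subgraph of a Lipschitz function $u$ over $p^{\perp}$ (see \cite[Theorem 4.8]{Giu}). Away from the projection of $Z$,
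$$-\operatorname{div}\frac{Du}{\sqrt{1+\nm{Du}^{2}}}=H.$$
The vector field and the right side are bounded, and $\cH^{n-1}(Z)=0$, so this equation holds weakly across the projection of $Z$ as well. The difference quotients of $u$ are therefore uniformly bounded solutions of linear equations $\operatorname{div}(aD\varphi)=\operatorname{div}F$, with $a$ uniformly elliptic and $a,F$ uniformly bounded. By the De Giorgi--Nash theorem \cite[Theorem 8.24]{GT}, they are uniformly H\"older continuous. So $u\in C^{1,\alpha}$, and $p\in\partial^{*}\Omega$. This proves $Z=\emptyset$.

Finally, \eqref{star} shows that $0\notin\partial\Omega$, and that a ray from the origin can meet $\partial\Omega$ only by passing transversally out of $\Omega$. Thus $\Omega$ contains the segment from $0$ to each of its points.
\end{proof}

\section{Minimizers are Convex}

\begin{theorem}\label{convex}
If $\lambda<0$, then $\Omega$ is convex.
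\end{theorem}
\begin{proof}
By Theorem \ref{meanconvex}, $Z=\emptyset$, so $\nm{\nabla\eta_{R}}\leq1/R$. Let $\kappa_{1},\ldots,\kappa_{n}$ be the eigenvalues of $A$. Lemma \ref{neglem} with $T=A$, together with \eqref{simons}, gives
$$|\lambda|\int\eta_{R}^{2}\sum_{i}|\kappa_{i}^{-}|^{3}\leq\frac{1}{R^{2}}\int\nm{A}^{2}.$$
The right side tends to $0$ by Lemma \ref{stablem}, so $A\geq0$ on all of $\partial\Omega$. Thus $\overline{\Omega}$ is locally convex. A closed, connected, locally convex subset of Euclidean space is convex by Tietze's theorem \cite{Tie}. So $\overline{\Omega}$ is convex, and so is its interior $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{shrinker}, $\lambda\neq0$. After passing to $\Omega^{c}$ if necessary, $\lambda<0$. Theorems \ref{meanconvex} and \ref{convex} then give smoothness and (i).

Suppose also that $\partial\Omega=rS^{k}\times\R^{n-k}$ with $k\geq1$. Being convex, $\Omega$ is the solid cylinder, so $\lambda=k/r-r$. Hence $r>\sqrt{k}$. For the upper bound, which is La Manna's threshold \cite{LM}, let $f=x_{1}x_{2}$ be the product of two coordinates of $rS^{k}$. It is even, has mean zero, and satisfies $\cL f=-2(k+1)r^{-2}f$. Since $\nm{A}^{2}=k/r^{2}$, inequality \eqref{stabb} gives
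$$0\leq Q(f)=\Big(\frac{k+2}{r^{2}}-1\Big)\int f^{2},$$
and so $r\leq\sqrt{k+2}$.
\end{proof}

\end{document}
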